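\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Ax}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\Sel}{\mathcal{S}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\Tp}{\mathsf{Tp}}
\newcommand{\Sem}[1]{\llbracket #1\rrbracket}
\newcommand{\To}{\Rightarrow}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\CK}{\mathit{CK}}
\newcommand{\ID}{\mathit{ID}}
\newcommand{\DIS}{\mathit{DIS}}
\newcommand{\CM}{\mathit{CM}}
\newcommand{\CUT}{\mathit{CUT}}
\newcommand{\thy}{\mathit{th}}

\title{An Exact Criterion for Strong Completeness\\ of Coalgebraic Modal Logics}
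\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schr\"oder and Pattinson gave a sufficient condition for a countable, separating coalgebraic modal logic to have a quasi-canonical model. We give a necessary and sufficient condition that assumes neither countability nor separation. For countable languages, it involves just one inverse limit, the Cantor space. Moreover, strong completeness of the base logic already yields quasi-canonical models under all frame conditions and global assumptions. Both statements fail for uncountable languages. We then determine which combinations of identity, disjunction, cautious monotony and cut are strongly complete over conditional frames. Burgess' System~C is not among them, which answers a question of Schr\"oder and Pattinson. Finally, we show that no exact criterion can be effective: strong completeness of finitely axiomatised rank-1 conditional logics is undecidable.
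\end{abstract}

\noindent
A modal logic is strongly complete if each of its consistent sets of formulas, finite or not, has a model. Whether this holds depends heavily on the semantics. A logic axiomatised without nested modalities is always strongly complete over neighbourhood frames~\cite{Surendonk,ForsterSchroder}, but it may fail to be so over the structures it was designed for, such as probability distributions or selection functions. Coalgebraic modal logic treats all these structures as coalgebras for a functor~$T$. One can therefore ask which properties of $T$ and of the axioms are responsible for strong completeness.

Schr\"oder and Pattinson~\cite{SP} prove that a logic has a quasi-canonical model, and so is strongly complete, under four hypotheses: its similarity type is countable, it is separating, it is strongly one-step complete over finite sets, and $T$ weakly preserves inverse limits of surjective $\omega$-cochains of finite sets. Kurz and Rosick\'y~\cite{KR} use weak preservation of all cofiltered limits to treat functors that preserve finite sets, and Dahlqvist~\cite{Dahlqvist} combines this approach with the one-step hypothesis of~\cite{SP}. All these conditions are only shown to be sufficient. The closest result in the other direction is due to Kurz and Pattinson~\cite{KP}. For functors that preserve finite sets, they characterise compactness by weak preservation of the limit of the terminal sequence.

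We give an exact criterion for arbitrary functors and arbitrary similarity types (Thm.~\ref{thm:general}). It refers to the quotient $T_\Lambda$ of $T$ that identifies elements which the modal operators cannot distinguish. For countable languages, it takes the following form (Thm.~\ref{thm:countable}):
\begin{quote}
\emph{A rank-1 logic is strongly complete iff it is strongly one-step complete over finite sets and $T_\Lambda$ weakly preserves the limit $2^\omega=\varprojlim 2^n$. In this case, every consistent extension of the logic by frame conditions or global assumptions has a quasi-canonical model.}
\end{quote}
The main theorem of~\cite{SP} is the separating case of one implication. We show by examples that $T_\Lambda$ cannot be replaced by $T$, and that neither sentence extends to uncountable languages, even if $2^\omega$ is replaced by all Cantor cubes.

Our main application is to conditional logic. It is left open in~\cite{SP} whether System~C~\cite{Burgess} is strongly complete over conditional frames, and whether its functor weakly preserves the relevant limits. Both answers are negative. More generally, we settle all sixteen combinations of the four standard axioms of default reasoning (Thm.~\ref{thm:cond}); cautious monotony alone already destroys strong completeness. One might hope for a criterion that can be read off from the axioms. We prove that there is none, since the finite sets of rank-1 conditional axioms that yield strongly complete logics are not even recursively enumerable (Thm.~\ref{thm:undec}).

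\section{Preliminaries and Notation}

We use the framework of~\cite{SP}, without cardinality restrictions. Fix a set $\Lambda$ of finitary modal operators and an infinite set $P$ of atomic propositions. Formulas are built from $P$ by boolean connectives and operators in $\Lambda$. For a set $Z$, we write $\Prop(Z)$ for the propositional formulas over $Z$, and $\Lambda(Z)$ for the expressions $L(z_1,\dots,z_n)$ with $L\in\Lambda$ and $z_i\in Z$. The formulas in $\Prop(\Lambda(\Prop(P)))$ have \emph{rank~1}. To save indices, we write all operators as unary in the generic development; arguments may be read as tuples throughout.

Fix also a functor $T:\mathbf{Set}\to\mathbf{Set}$ with $T1\neq\emptyset$, and for each $L\in\Lambda$ a \emph{predicate lifting}. This is a family of maps $\Sem{L}_X:\Pow X\to\Pow TX$ that is \emph{natural}:
\[
\Sem{L}_X(g^{-1}[B])=(Tg)^{-1}[\Sem{L}_Y(B)]\qquad(g:X\to Y,\ B\subseteq Y).
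\]
A \emph{model} $(C,\gamma,V)$ consists of a coalgebra $\gamma:C\to TC$ and a valuation $V:P\to\Pow C$. A state $c$ satisfies $L\phi$ iff $\gamma(c)\in\Sem{L}_C(\Sem{\phi})$, where $\Sem{\phi}$ is the set of states satisfying $\phi$. In the same way, each $t\in TX$ assigns truth values to the formulas in $\Prop(\Lambda(\Pow X))$.

Finally, fix a set $\Ax$ of rank-1 axioms, and let $\Lang_0$ be the logic that they axiomatise. An \emph{instance} of an axiom over a boolean algebra of sets arises by substituting elements of the algebra for the atomic propositions and evaluating the arguments of the modal operators. We assume \emph{one-step soundness}: every $t\in TX$ satisfies all instances of $\Ax$ over $\Pow X$.

\begin{defi}
A \emph{theory} is a set $\Sigma$ of formulas that contains all substitution instances of $\Ax$ and is closed under propositional entailment and the congruence rule (from $\phi\leftrightarrow\psi$ infer $L\phi\leftrightarrow L\psi$). A set $\Phi$ is \emph{$\Sigma$-consistent} if $\Phi\cup\Sigma$ is propositionally consistent. A \emph{$\Sigma$-model} is a model all of whose states satisfy $\Sigma$. We call $\Sigma$ \emph{strongly complete} if every $\Sigma$-consistent set is satisfied in some state of a $\Sigma$-model.
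\end{defi}

\noindent
The least theory $\Sigma_0$ consists of the theorems of $\Lang_0$, and we identify the two. The theorems of a logic $(\Lambda,\Ax,\Theta)$ with frame conditions $\Theta$ form the theory generated by the substitution instances of $\Theta$. Theories need not be closed under substitution, so they also cover global assumptions. By one-step soundness, the formulas that hold everywhere in a given model form a theory. In particular, $\Sigma_0$ is consistent.

For a consistent theory $\Sigma$, let $S_\Sigma$ be the set of maximally $\Sigma$-consistent sets. It is a Stone space whose clopen sets are the sets $\hat\phi=\{\Gamma\mid\phi\in\Gamma\}$, and it is a closed subspace of $S_0=S_{\Sigma_0}$. A \emph{quasi-canonical model} for $\Sigma$ is a model $(S_\Sigma,\zeta,V)$ such that $V(p)=\hat p$ and
\[
\zeta(\Gamma)\in\Sem{L}(\hat\phi)\iff L\phi\in\Gamma .
\]
By induction on formulas, such a model satisfies the \emph{truth lemma} $\Sem{\phi}=\hat\phi$.

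\begin{defi}
We call $\Lang_0$ \emph{strongly one-step complete over finite sets} if the following holds for all finite $X\neq\emptyset$: whenever $\Phi\subseteq\Prop(\Lambda(\Pow X))$ is propositionally consistent with the instances of $\Ax$ over $\Pow X$, some $t\in TX$ satisfies $\Phi$.

We write $T_\Lambda X$ for the quotient of $TX$ that identifies elements satisfying the same formulas in $\Lambda(\Pow X)$. By naturality, $T_\Lambda$ is a functor. The logic is \emph{separating} if $T_\Lambda=T$.
\end{defi}

\noindent
By a \emph{space} we mean a non-empty Stone space, and $\Cl(X)$ is the algebra of clopen subsets of $X$. Every space $X$ is the inverse limit of its finite continuous quotients $X_i$. A set functor $G$ \emph{weakly preserves} $X$ if the canonical map $GX\to\varprojlim GX_i$ is surjective. The limits of surjective $\omega$-cochains of non-empty finite sets are exactly the metrisable spaces. Such a cochain is cofinal among the finite quotients of its limit, so our terminology agrees with that of~\cite{SP}.

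We use three standard facts. Every metrisable space is a continuous image of $2^\omega$. Every space of weight at most $\kappa$ embeds into the Cantor cube $2^\kappa$. Cantor cubes are \emph{ccc}, i.e.\ have no uncountable family of pairwise disjoint non-empty open sets.

\section{Strong Completeness Via Realisation of Types}

We begin by expressing the one-step condition and the limit condition as a single property of spaces.

\begin{defi}
A \emph{type} over a space $X$ is a truth assignment $u:\Lambda(\Cl(X))\to2$ that satisfies all instances of $\Ax$ over $\Cl(X)$. The types form a closed subset $\Tp(X)$ of $2^{\Lambda(\Cl(X))}$. The \emph{image} of $u$ under a continuous map $g:X\to Y$ is the type $LB\mapsto u(L\,g^{-1}[B])$ over $Y$. An element $t\in TX$ \emph{realises} $u$ if $t\in\Sem{L}(A)\iff u(LA)=1$ for all $L\in\Lambda$ and $A\in\Cl(X)$. The space $X$ is \emph{full} if all types over $X$ are realised.
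\end{defi}

\noindent
Every $t\in TX$ realises exactly one type $u$, and $Tg(t)$ then realises the image of $u$ under $g$. The construction $\Tp$ is the Stone dual of the functor on boolean algebras associated with a rank-1 logic in~\cite{KKP}. The surjectivity claims in Lemmas~\ref{lem:image} and~\ref{lem:lindenbaum} are familiar in that setting; we include direct proofs.

\begin{lem}\label{lem:full}
All finite spaces are full iff $\Lang_0$ is strongly one-step complete over finite sets. If this is the case, then a space $X$ is full iff $T_\Lambda$ weakly preserves $X$.
\end{lem}
\begin{proof}
The first claim is immediate from propositional compactness. For the second, note that each formula in $\Lambda(\Cl(X))$ and each instance of an axiom mentions only finitely many clopen sets. Hence $\Tp(X)=\varprojlim\Tp(X_i)$. Since the $X_i$ are full, passing to the realised type gives bijections $T_\Lambda X_i\cong\Tp(X_i)$ that commute with the projections. The map sending $t\in TX$ to its type is thus the composite
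\[
TX\twoheadrightarrow T_\Lambda X\to\varprojlim T_\Lambda X_i\cong\Tp(X),
\]
which is surjective iff the middle map is.
\end{proof}

\begin{lem}\label{lem:image}
Let $g:X\to Y$ be a continuous surjection of spaces. Then every type over $Y$ is the image of a type over $X$. Hence if $X$ is full, then so is $Y$.
\end{lem}
\begin{proof}
Let $v\in\Tp(Y)$. We need an assignment $u$ that satisfies the instances of $\Ax$ over $\Cl(X)$ and the equations $u(L\,g^{-1}[B])=v(LB)$. By compactness, it suffices to meet finitely many of these requirements. Choose finite subalgebras $\mathfrak B\subseteq\Cl(Y)$ and $\mathfrak A\subseteq\Cl(X)$ that contain all sets involved and are such that $g^{-1}$ maps $\mathfrak B$ into $\mathfrak A$. This map is injective. Since surjections of finite sets split, it has a left inverse $\rho:\mathfrak A\to\mathfrak B$ that is a boolean homomorphism. Now $u(LA)=v(L\,\rho(A))$ meets the requirements, because $\rho$ maps instances of $\Ax$ to instances of $\Ax$. Finally, if $t$ realises a type with image $v$, then $Tg(t)$ realises $v$.
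\end{proof}

\noindent
Each $\Gamma\in S_\Sigma$ determines a type $u_\Gamma$ over $S_\Sigma$, given by $u_\Gamma(L\hat\phi)=1\iff L\phi\in\Gamma$. This is well defined by the congruence rule. Over $S_0$, all types arise in this way.

\begin{lem}\label{lem:lindenbaum}
The map $\Gamma\mapsto(\Gamma\cap P,u_\Gamma)$ is a homeomorphism $S_0\cong2^P\times\Tp(S_0)$.
\end{lem}
\begin{proof}
The map is continuous. It is injective because every formula is a boolean combination of atomic propositions and formulas $L\phi$. Given $(Q,u)$, define a boolean valuation $w$ of all formulas by $w(p)=1\iff p\in Q$ and $w(L\phi)=u(L\hat\phi)$. The set $\{\phi\in\Sigma_0\mid w(\phi)=1\}$ contains all substitution instances of $\Ax$, as $u$ is a type. It is closed under propositional entailment. It is also closed under congruence, as $\phi\leftrightarrow\psi\in\Sigma_0$ implies $\hat\phi=\hat\psi$. So it equals $\Sigma_0$, and $\{\phi\mid w(\phi)=1\}$ is an element of $S_0$ that is mapped to $(Q,u)$.
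\end{proof}

\noindent
The next lemma rests on an idea of Kurz and Pattinson~\cite{KP}, which is to push arbitrary models forward along the map that sends a state to the formulas it satisfies.

\begin{lem}\label{lem:push}
For a consistent theory $\Sigma$, the following are equivalent: (i) $\Sigma$ is strongly complete; (ii) $u_\Gamma$ is realised for all $\Gamma\in S_\Sigma$; (iii) $\Sigma$ has a quasi-canonical model.
\end{lem}
\begin{proof}
Assume (i), and let $\Gamma$ hold at a state $c$ of a $\Sigma$-model $(C,\gamma,V)$. The map $\thy:C\to S_\Sigma$, $\thy(d)=\{\phi\mid d\models\phi\}$, satisfies $\thy^{-1}[\hat\phi]=\Sem{\phi}$. By naturality, $T\thy(\gamma(c))$ realises $u_\Gamma$. Given (ii), we obtain (iii) by choosing $\zeta(\Gamma)$ to realise $u_\Gamma$. The truth lemma and the Lindenbaum lemma lead from (iii) to (i).
\end{proof}

\noindent
We can now state the criterion. There are no assumptions on $\Lambda$, $P$ and $T$ beyond those of Section~1.

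\begin{thm}\label{thm:general}
\begin{enumerate}
\item[(a)] $\Lang_0$ is strongly complete, equivalently has a quasi-canonical model, iff it is strongly one-step complete over finite sets and $T_\Lambda$ weakly preserves $S_0$.
\item[(b)] All consistent theories are strongly complete, equivalently have quasi-canonical models, iff $\Lang_0$ is strongly one-step complete over finite sets and $T_\Lambda$ weakly preserves all non-empty closed subspaces of $S_0$.
\end{enumerate}
The subspaces in (b) have weight at most $|\Lambda|+|P|$. If $|\Lambda|\le|P|$, they may equivalently be replaced by all spaces of weight at most $|P|$.
\end{thm}
\begin{proof}
(a) By Lemmas~\ref{lem:lindenbaum} and~\ref{lem:push}, $\Lang_0$ is strongly complete iff $S_0$ is full. The space $S_0$ maps onto $2^P$, and hence onto every finite space. The claim follows by Lemmas~\ref{lem:image} and~\ref{lem:full}.

(b) By the same lemmas, the right-hand side says that all non-empty closed subspaces of $S_0$ are full. This is sufficient by Lemma~\ref{lem:push}. For necessity, let $K\subseteq S_0$ be closed, let $\Gamma_0\in K$, and let $u\in\Tp(K)$. Since $K$ need not be of the form $S_\Sigma$, we mark it by an atomic proposition. Pick $q\in P$ and a bijection $p\mapsto p'$ from $P$ to $P\setminus\{q\}$, and extend the latter to a renaming $\phi\mapsto\phi'$ of formulas. Let $\Sigma$ be the theory generated by
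\[
G=\{q\to\phi'\mid K\subseteq\hat\phi\}.
\]
Any model $(C,\gamma,V)$ in which $G$ holds everywhere comes with a map $r:C\to K$, given by $r(c)=\{\phi\mid c\models\phi'\}$ if $c\models q$, and $r(c)=\Gamma_0$ otherwise. The values lie in $K$ because $K$ is closed. Let $\phi^*$ be $q\to\phi'$ if $\phi\in\Gamma_0$, and $q\land\phi'$ otherwise. Then $r^{-1}[\hat\phi\cap K]=\Sem{\phi^*}$, so
\begin{equation}\label{eq:r}
c\models L\phi^*\iff Tr(\gamma(c))\in\Sem{L}_K(\hat\phi\cap K).
\end{equation}
For all $L$ and $\phi$, let $\Phi$ contain $L\phi^*$ if $u(L(\hat\phi\cap K))=1$, and $\neg L\phi^*$ otherwise. By~\eqref{eq:r}, $u$ is realised as soon as $\Phi$ is satisfiable in a $\Sigma$-model. By hypothesis, it is enough to show that $\Phi$ is $\Sigma$-consistent. We do so by satisfying each finite $\Phi_0\subseteq\Phi$ in a $\Sigma$-model.

By (a), $\Lang_0$ has a quasi-canonical model with structure $\zeta$, and finite spaces are full. The sets $\hat\phi\cap K$ relevant to $\Phi_0$ are preimages under a continuous surjection $\pi:K\to Y$ with $Y$ finite. Let $t_0\in TY$ realise the image of $u$, let $s$ be a section of $\pi$, and put $t=Ts(t_0)$. Then $T\pi(t)=t_0$, so $t$ agrees with $u$ on the relevant sets. Let $C=S_0+K+\{*\}$, with injections $i:S_0\to C$ and $j:K\to C$, and put
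\begin{gather*}
\gamma(i\Gamma)=Ti(\zeta(\Gamma)),\qquad\gamma(j\Gamma)=Ti(\zeta(\Gamma)),\qquad\gamma(*)=Tj(t),\\
V(q)=j[K],\qquad V(p')=i[\hat p]\cup j[\hat p\cap K].
\end{gather*}
By induction on $\phi$ and naturality, each of $i\Gamma$ and $j\Gamma$ satisfies $\phi'$ iff $\phi\in\Gamma$. Hence $G$ holds everywhere, and $r\circ j$ is the identity. Thus $Tr(\gamma(*))=t$, and $*$ satisfies $\Phi_0$ by~\eqref{eq:r}.

Finally, there are $|\Lambda|+|P|$ formulas, which bounds the weight of $S_0$. Every space of weight at most $|P|$ embeds into $2^P$, and so is a continuous image of a closed subspace of $S_0$. The last claim follows by Lemma~\ref{lem:image}.
\end{proof}

\noindent
In the countable case, the two parts of the theorem coincide, and the space to be tested no longer depends on the logic.

\begin{thm}\label{thm:countable}
If $\Lambda$ and $P$ are countable, then the following are equivalent.
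\begin{enumerate}
\item $\Lang_0$ is strongly complete.
\item Every $\Lang_0$-consistent set of rank-1 formulas is satisfiable.
\item $\Lang_0$ is strongly one-step complete over finite sets, and $T_\Lambda$ weakly preserves $2^\omega$.
\item $\Lang_0$ is strongly one-step complete over finite sets, and $T_\Lambda$ weakly preserves the inverse limits of all surjective $\omega$-cochains of finite sets.
\item Every consistent theory, in particular every consistent logic $(\Lambda,\Ax,\Theta)$, has a quasi-canonical model.
\end{enumerate}
\end{thm}
\begin{proof}
The implication from 1 to 2 is trivial. Assume 2, and let $u$ be a type over $2^P\cong2^\omega$. The clopen subsets of $2^P$ are those defined by propositional formulas, so $u$ is described by a set $\Phi$ of rank-1 formulas $L\phi$ and $\neg L\phi$. By Lemmas~\ref{lem:image} and~\ref{lem:lindenbaum}, $u$ is the image of some $u_\Gamma$ under the projection $S_0\to2^P$. Then $\Phi\subseteq\Gamma$, so $\Phi$ holds at a state $c$ of some model $(C,\gamma,V)$. If $g:C\to2^P$ is the transpose of $V$, then $Tg(\gamma(c))$ realises $u$. Thus $2^\omega$ is full, and 3 follows by Lemmas~\ref{lem:image} and~\ref{lem:full}.

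By the same lemmas, 3 implies that all metrisable spaces are full, which gives 4. Since $S_0$ is metrisable, 4 implies 5 by Thm.~\ref{thm:general}(b). Lastly, 5 implies 1 by Lemma~\ref{lem:push}.
\end{proof}

\noindent
The main theorem of~\cite{SP} is the implication from 4 to 5 in the case $T_\Lambda=T$.

\begin{rem}[Frames]\label{rem:frames}
A \emph{frame} for $\Theta$ is a coalgebra that satisfies $\Theta$ under all valuations. The frames for a set $\CB$ of rank-1 formulas are the coalgebras for the subfunctor $T_\CB$ of $T$ whose elements satisfy all instances of $\CB$. Applied to $\Ax\cup\CB$ and $T_\CB$, our theorems therefore characterise strong completeness over frames.

More generally, suppose that $\Theta$ contains no nested modalities. Then $(\Lambda,\Ax,\Theta)$ is strongly complete over frames iff it has a quasi-canonical model based on a frame. To see this, take $(C,\gamma)$ in the proof of Lemma~\ref{lem:push} to be a frame, and put $\zeta(\Gamma)=T\thy(\gamma(c))$. By naturality, $\Gamma$ satisfies a formula in $\Theta$ under a valuation $W$ iff $c$ satisfies it under $p\mapsto\thy^{-1}[W(p)]$, which it does.
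\end{rem}

\section{Examples}

We first show that the theorems cannot be simplified, and then turn to conditional logic. Unless stated otherwise, $P$ is countable.

\begin{exa}[Separation cannot just be dropped]
Let $TX$ be the set of finite lists over $X$, let $\Box A$ say that all entries lie in $A$, and let $\Lang_0$ be the modal logic $K$. This logic is strongly one-step complete over finite sets. Moreover, $T$ preserves limits of $\omega$-cochains, since the lists in a coherent family have the same length. Yet strong completeness fails, as all models are finitely branching. Indeed, $T_\Lambda$ is the finite powerset functor, which does not weakly preserve $2^\omega$.
\end{exa}

\begin{exa}[Almost sure truth]
Let $TX$ be the set of countably supported probability distributions on $X$, let $\Box A$ say that $A$ has probability $1$, and let $\Lang_0$ be $K$ with $\neg\Box\bot$. Two hypotheses of~\cite{SP} fail. The logic is not separating, and no element of $T2^\omega$ induces the uniform distributions on the sets $2^n$. However, the types over a space are its non-empty closed subsets, and such a subset is realised iff it has a countable dense subset. So $2^\omega$ is full, and all conditions of Thm.~\ref{thm:countable} hold.

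If instead $|P|=\aleph_1$, then the points of $2^P$ with at most one non-zero coordinate form a closed set without a countable dense subset. Hence neither $2^P$ nor $S_0$ is full, and strong completeness fails. So $\omega$-cochains do not suffice for uncountable languages.
\end{exa}

\begin{exa}[Uncountable similarity types]
Let $TX$ consist of the pairs $(w,N)$ where $w\subseteq\omega_1$, and $N$ is a set of non-empty subsets of $X$ that has no uncountable pairwise disjoint subfamily. Put $Tg(w,N)=(w,\{B\mid g^{-1}[B]\in N\})$. Let $\Lambda$ consist of nullary operators $c_\alpha$ for $\alpha<\omega_1$, read as $\alpha\in w$, and a unary operator $\Box$, where $\Box A$ is read as $A\in N$. Let $\Ax=\{\neg\Box\bot\}$.

A type over $X$ is a pair $(w,N)$ where $N$ is any set of non-empty clopen sets. If $X$ is ccc, this pair lies in $TX$ and realises the type. Moreover, $\Tp(S_0)$ is a Cantor cube, and by Lemma~\ref{lem:lindenbaum} so is $S_0$. Thus $S_0$ is full, and $\Lang_0$ is strongly complete.

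Now add the frame conditions $\Theta=\{\neg(c_\alpha\land c_\beta)\mid\alpha\neq\beta\}$. The set $\{\Box c_\alpha\mid\alpha<\omega_1\}$ is not satisfiable in any model of $\Theta$. It is consistent, however: for finite non-empty $J\subseteq\omega_1$, the formulas with $\alpha\in J$ hold in the frame on $J$ given by $\gamma(\alpha)=(\{\alpha\},\{\{\beta\}\mid\beta\in J\})$. So the two parts of Thm.~\ref{thm:general} are not equivalent in general.

If we move $\Theta$ into $\Ax$ and pass to $T_\Theta$, then all ccc spaces remain full, but the base logic is no longer strongly complete. Hence $S_0$ in Thm.~\ref{thm:general}(a) cannot be replaced by Cantor cubes, however large.
\end{exa}

\subsection*{Conditional logic}

The conditional logic $\CK$ has one binary operator $\To$ and the axioms $a\To\top$ and $(a\To(b\to c))\to((a\To b)\to(a\To c))$. Its functor $\Sel$ maps $X$ to the set of \emph{selection functions} $F:\Pow X\to\Pow X$, with $\Sel g(F)(B)=g[F(g^{-1}[B])]$. A selection function $F$ satisfies $Y\To Z$ iff $F(Y)\subseteq Z$. The coalgebras for $\Sel$ are the \emph{conditional frames}. For a set $\CB$ of rank-1 axioms, we interpret $\CK+\CB$ over the frames for $\CB$, i.e.\ over $\Sel_\CB$.

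By the axioms of $\CK$, a type $u$ over a space $X$ assigns to each clopen set $A$ a filter $\{B\mid u(A\To B)=1\}$, possibly improper. This filter consists of the clopen supersets of a closed set $f(A)$. So the types for $\CK+\CB$ are the maps $f$ from clopen sets to closed sets that satisfy $\CB$ for clopen values of the variables. To realise $f$, it suffices to extend it to an element $F$ of $\Sel_\CB X$. In particular, finite spaces are full, and so $\CK+\CB$ is always weakly complete~\cite{Schroder}. The logic is also separating. By Thm.~\ref{thm:countable},
\begin{equation}\label{eq:cond}
\CK+\CB\text{ is strongly complete}\iff\Sel_\CB\text{ weakly preserves }2^\omega .
\end{equation}
The standard axioms of default reasoning, and the conditions they impose on $F$, are
\[
\begin{array}{lll}
(\ID)&a\To a&F(Y)\subseteq Y\\
(\DIS)&(a\To c)\land(b\To c)\to((a\lor b)\To c)&F(Y\cup Z)\subseteq F(Y)\cup F(Z)\\
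(\CM)&(a\To b)\land(a\To c)\to((a\land b)\To c)&F(Y)\subseteq Z\text{ implies }F(Y\cap Z)\subseteq F(Y)\\
(\CUT)&(a\To b)\land((a\land b)\To c)\to(a\To c)&F(Y)\subseteq Z\text{ implies }F(Y)\subseteq F(Y\cap Z).
\end{array}
\]
Since closed sets are intersections of clopen sets, the axioms impose the same conditions on a type $f$, for clopen $Y$ and $Z$. System~C is $\CK+\{\ID,\DIS,\CM\}$.

\begin{thm}\label{thm:cond}
Let $\CB\subseteq\{\ID,\DIS,\CM,\CUT\}$. Then $\CK+\CB$ is strongly complete over its conditional frames iff either $\CM\notin\CB$, or $\CUT\in\CB$ and $\DIS\notin\CB$. In particular, System~C is not strongly complete, and $\Sel_{\{\ID,\DIS,\CM\}}$ does not weakly preserve $2^\omega$.
\end{thm}

\noindent
The positive half uses known techniques. The cases $\emptyset$, $\{\ID\}$ and $\{\ID,\DIS\}$ are in~\cite{SP}. Extending selection functions from clopen sets to all sets is the fill-in method of Dufty and de Groot~\cite{DuftyDeGroot}, who treat $\{\ID,\CM,\CUT\}$ over an intuitionistic base; see also~\cite{FreundLehmann} on extending cumulative inference operations. The descending sequence in case~(i) below adapts Lewis' objection to the limit assumption~\cite{Lewis}, which is known to obstruct compactness for order models~\cite{Veltman}.

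We need one construction twice. Let $f$ be a type with $f(A')\cap A\subseteq f(A)$ for all clopen $A\subseteq A'$, and put
\[
f^\circ(Y)=Y\cap\bigcup\{f(A)\mid Y\subseteq A\in\Cl(X)\}\qquad(Y\subseteq X).
\]
Then clearly
\begin{equation}\label{eq:circ}
f^\circ(A)=f(A)\cap A\ \text{ for clopen }A,\qquad f^\circ(Y')\cap Y\subseteq f^\circ(Y)\ \text{ for }Y\subseteq Y'.
\end{equation}

\begin{proof}[Proof of Thm.~\ref{thm:cond}]
\textbf{Positive cases.} We extend a type $f$ over an arbitrary space $X$ to some $F\in\Sel_\CB X$. Let the \emph{default value} of $Y$ be $Y$ if $\ID\in\CB$, and $X$ otherwise. The conditions for $\CM$ and $\CUT$ hold trivially at any $Y$ that has its default value, since then $F(Y)\subseteq Z$ implies $Y\cap Z=Y$. Say that a clopen set $A$ \emph{governs} $Y$ if $f(A)\cap A\subseteq Y\subseteq A$. If $A$ governs a clopen set $A'$, then taking $Z=A'\cup(X\setminus A)$ shows that $\CM$ gives $f(A')\subseteq f(A)$, and that $\CUT$ gives $f(A)\subseteq f(A')$.

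Suppose first that $\CM\notin\CB$ and $\{\ID,\DIS\}\not\subseteq\CB$. Give all non-clopen sets their default value. This preserves $\ID$. It preserves $\DIS$, since in that case the default value is $X$. For $\CUT$, let $Y$ be clopen and $f(Y)\subseteq Z$, so that $Y$ governs $Y\cap Z$. If $Y\cap Z$ is clopen, then $f(Y)\subseteq f(Y\cap Z)$ as just noted. Otherwise, $F(Y\cap Z)$ is a default value, which contains $f(Y)$.

Suppose next that $\CM\notin\CB$ and $\{\ID,\DIS\}\subseteq\CB$. For clopen $A\subseteq A'$, we have $f(A')\subseteq f(A)\cup(A'\setminus A)$, so~\eqref{eq:circ} applies. Thus $F=f^\circ$ extends $f$ and satisfies $\ID$. Together with $\ID$, the second part of~\eqref{eq:circ} gives both $\DIS$ and $\CUT$.

Suppose finally that $\CM,\CUT\in\CB$ and $\DIS\notin\CB$. If both $A$ and $A'$ govern $Y$, then both govern $A\cap A'$, so $f(A)=f(A\cap A')=f(A')$. We may therefore put $F(Y)=f(A)$ if some $A$ governs $Y$, and use the default value otherwise. This extends $f$ and preserves $\ID$. If $A$ governs $Y$ and $F(Y)\subseteq Z$, then $A$ governs $Y\cap Z$, so $F(Y\cap Z)=F(Y)$. This proves $\CM$ and $\CUT$.

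\medskip\noindent
\textbf{Negative cases.} In each case, we give a set $\Phi$ of rank-1 formulas that is satisfied by no $F\in\Sel_\CB X$ under any valuation, although each finite subset is satisfied by some such $F$. Using coalgebras with constant structure map, we see that $\Phi$ is then consistent but unsatisfiable. We denote propositional formulas and their extensions by the same letters. Put
\[
t_n=\neg b\land p_0\land\dots\land p_{n-1},\qquad a_n=t_n\land\neg p_n,
\]
and let $U$ be the union of the pairwise disjoint sets $a_n$. In cases (i) and (ii), the finite models live on $X=\{*\}\cup\{0,\dots,N\}$ for large $N$, with $b=\{*\}$ and $p_n=\{n+1,\dots,N\}$. Thus $t_n=\{n,\dots,N\}$ and $a_n=\{n\}$ for $n\le N$. In both cases we put $F(\emptyset)=\emptyset$.

\smallskip
(i) \emph{$\CB$ contains $\ID$, $\DIS$ and $\CM$.} Let $\Phi$ consist of $\neg(a_0\To\bot)$ and all formulas $(a_n\lor a_{n+1})\To a_{n+1}$. If $F$ satisfies $\Phi$, then $\DIS$ and $\ID$ give
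\[
F(U)\subseteq F(a_n\cup a_{n+1})\cup F(U\setminus(a_n\cup a_{n+1}))\subseteq U\setminus a_n
\]
for all $n$. So $F(U)=\emptyset$, and $\CM$ yields $F(a_0)=\emptyset$, a contradiction. On the other hand, $F(Y)=\{\max Y\}$, where $*<0$, satisfies all four axioms and the formulas in $\Phi$ with $n<N$.

\smallskip
(ii) \emph{$\CB$ contains $\DIS$ and $\CM$ but not $\ID$.} Let $\Phi$ consist of $\neg((b\lor a_0)\To\neg a_0)$ and all formulas
\[
t_n\To a_n,\qquad(b\lor a_0\lor\dots\lor a_n)\To(b\lor t_n).
\]
Let $F$ satisfy $\Phi$. Since $F(t_{n+1})\subseteq a_{n+1}\subseteq U$, we have $F(t_{n+1}\cap U)\subseteq a_{n+1}$ by $\CM$. By $\DIS$,
\[
F(b\cup U)\subseteq F(b\cup a_0\cup\dots\cup a_n)\cup F(t_{n+1}\cap U)\subseteq b\cup t_n
\]
for all $n$, so $F(b\cup U)$ is disjoint from $U$. Applying $\CM$ with $Z$ the complement of $t_1\cap U$, we get $F(b\cup a_0)\subseteq F(b\cup U)$. So $F(b\cup a_0)$ is disjoint from $a_0$, a contradiction.

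For the finite models, put $F(Y)=\{\min Y\}$ if $*\notin Y\ne\emptyset$. If $*\in Y$, put $F(Y)=\{*\}\cup\{\mu(Y),\dots,N\}$, where $\mu(Y)$ is the largest number in $Y\cup\{0\}$. This satisfies the formulas in $\Phi$ with $n\le N$. It satisfies $\DIS$, since $*\in Y$ implies $F(Y\cup Z)\subseteq F(Y)$, and the other case is clear. If $F(Y)\subseteq Z$, then intersecting $Y$ with $Z$ keeps $\min Y$ when $*\notin Y\neq\emptyset$, and keeps $*$ and the value $\mu(Y)$ when $*\in Y$. So $F(Y\cap Z)=F(Y)$, and both $\CM$ and $\CUT$ hold.

\smallskip
(iii) \emph{$\CB$ is $\{\CM\}$ or $\{\ID,\CM\}$.} Put $r_n=e\lor(p_0\land\dots\land p_n)$ and $s_n=e\lor(q_0\land\dots\land q_n)$. Let $\Phi$ consist of $\neg(e\To\bot)$ and, for $n\ge1$ and $j\ge0$, the formulas
\[
r_n\To(c\land r_j\land s_{n-1}),\qquad s_n\To(\neg c\land s_j\land r_{n-1}).
\]
Let $F$ satisfy $\Phi$, and put $R=\bigcap r_n$ and $S=\bigcap s_n$. Since $F(r_n)\subseteq R$, $\CM$ gives $F(R)\subseteq F(r_n)\subseteq c\cap s_{n-1}$ for all $n\ge1$. Thus $F(R)\subseteq c\cap S$, and $\CM$ gives $F(R\cap S)\subseteq c$. Symmetrically, $F(R\cap S)$ is disjoint from $c$, so it is empty. As $e\subseteq R\cap S$, one more use of $\CM$ gives $F(e)=\emptyset$, a contradiction.

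For the finite models, let $X=\{*,x_1,\dots,x_N,y_1,\dots,y_N\}$ and
\[
e=\{*\},\quad c=\{x_1,\dots,x_N\},\quad p_n=X\setminus\{y_i\mid i\le n\},\quad q_n=X\setminus\{x_i\mid i\le n\}.
\]
Then $r_n=p_n$ and $s_n=q_n$. For $1\le n\le N$, say that $Y$ has \emph{$x$-level} $n$ if $\{x_n,\dots,x_N\}\subseteq Y\subseteq r_n$, and \emph{$y$-level} $n$ if $\{y_n,\dots,y_N\}\subseteq Y\subseteq s_n$. No set has both an $x$-level $n$ and a $y$-level $n'$, since $x_n\in s_{n'}$ forces $n>n'$, while $y_{n'}\in r_n$ forces $n'>n$. Put $F(Y)=\{x_n,\dots,x_N\}$ if $n$ is the largest $x$-level of $Y$, and symmetrically for $y$-levels. Put $F(Y)=Y$ if $Y$ has no level. Then $\ID$ holds. If $n$ is the largest level of $Y$ and $F(Y)\subseteq Z$, then $Y\cap Z$ still has this level, so $\CM$ holds. Finally, $e$ has no level, $r_n$ has $x$-level $n$, and $s_n$ has $y$-level $n$. So $F$ satisfies the formulas in $\Phi$ with $n\le N$.

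\smallskip
The claim about the functor of System~C follows by~\eqref{eq:cond}.
\end{proof}

\section{Undecidability of Strong Completeness}

By Thm.~\ref{thm:cond}, strong completeness can be lost, regained and lost again as axioms are added, for instance along $\emptyset$, $\{\CM\}$, $\{\CM,\CUT\}$, $\{\CM,\CUT,\DIS\}$. We now show that no algorithm predicts this behaviour. In particular, the limit condition in Thm.~\ref{thm:countable} cannot be replaced by a decidable one.

\begin{thm}\label{thm:undec}
The set of all finite sets $\CB$ of rank-1 axioms such that $\CK+\CB$ is strongly complete over its conditional frames is not recursively enumerable.
\end{thm}

\noindent
We reduce from the domino problem. An instance consists of a number $m$ and relations $R_h,R_v$ on $\{1,\dots,m\}$. A \emph{tiling} is a map $\theta:\Int^2\to\{1,\dots,m\}$ such that $\theta(i,j)\mathrel{R_h}\theta(i+1,j)$ and $\theta(i,j)\mathrel{R_v}\theta(i,j+1)$ for all $i,j$. Existence of a tiling is undecidable~\cite{Berger}. By K\"onig's lemma, a tiling exists as soon as all finite squares can be tiled. So the instances without a tiling are recursively enumerable, and those with a tiling are not.

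The idea is to use the anomaly from case~(i) above, where $F$ selects nothing from an infinite union. We write axioms that require such unions to carry tiles, while finite models remain unconstrained.

\begin{proof}[Proof of Thm.~\ref{thm:undec}]
\textbf{The axioms.} Put $k=m+3$. For a selection function $F$, write $E=F(\emptyset)$ and $F^\circ(Y)=F(Y)\cap Y$. We require:
\begin{enumerate}
\item[(A1)] $|E|\le k$.
\item[(A2)] $F(Y)\subseteq Y\cup E$.
\item[(A3)] If $Y\subseteq Y'$, then $F^\circ(Y')\cap Y\subseteq F^\circ(Y)$.
\end{enumerate}
If $|E|=k$, then each set $Y$ disjoint from $E$ receives the \emph{label} $\ell(Y)=|F(Y)\setminus Y|$. If $|E|<k$, no set has a label. We call $Y$ \emph{coloured} if $1\le\ell(Y)\le m$, a \emph{horizontal block} if $\ell(Y)=m+1$, and a \emph{vertical block} if $\ell(Y)=m+2$. We require further:
\begin{enumerate}
\item[(A4)] If $D$ is a block, then $F^\circ(D)\neq\emptyset$.
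\item[(A5)] If $D,D'$ are blocks and $F^\circ(D)$ meets $D'$, then $F^\circ(D)=F^\circ(D')$ and $\ell(D)=\ell(D')$.
\item[(A6)] If $Y$ is disjoint from $E$, includes a block, and has $F^\circ(Y)=\emptyset$, then $Y$ is coloured.
\item[(A7)] If $D$ is a horizontal block disjoint from $Y$, and both $Y$ and $Y\cup D$ are coloured, then $\ell(Y)\mathrel{R_h}\ell(Y\cup D)$. The same holds for vertical blocks and $R_v$.
\end{enumerate}

These conditions are expressed by a finite set $\CB$ of rank-1 axioms that can be computed from the instance. The statement $F^\circ(Y)\subseteq Z$ is $y\To(z\lor\neg y)$, and disjointness of $Y$ from $E$ is $\bot\To\neg y$. Hypotheses that one variable is included in, or disjoint from, another are enforced by substituting boolean terms. The comparisons of values of $F$ in (A2), (A3) and (A5) use an additional variable for an upper bound. For instance, (A2) is $(\bot\To z)\to(y\To(y\lor z))$.

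To count, let $b_j=v_j\land\neg v_1\land\dots\land\neg v_{j-1}$ for fresh variables $v_j$, and let $\beta_j=\neg(\bot\To\neg b_j)$. Then (A1) is $\neg(\beta_1\land\dots\land\beta_{k+1})$. We give (A4)--(A7) the premise $\beta_1\land\dots\land\beta_k$. By (A1), this premise can be met iff $|E|=k$, and then each $b_j$ with $j\le k$ contains exactly one point of $E$. By (A2), the statement $\ell(Y)=i$ then says that $\bot\To\neg y$ holds and exactly $i$ of the formulas $y\To(y\lor\neg b_j)$, $j\le k$, fail.

Clopen sets separate points, and closed sets are intersections of clopen sets. Hence the types for $\CK+\CB$ are the closed-valued maps $f$ that satisfy (A1)--(A7) for clopen $Y,Y',D,D'$. We show that $\CK+\CB$ is strongly complete iff a tiling exists.

\medskip\noindent
\textbf{From a tiling to strong completeness.} Let $\theta$ be a tiling, and let $f$ be a type over a space $X$. For each clopen block $D$, use (A4) to choose a \emph{marked point} in $f(D)\cap D$, depending only on the set $f(D)\cap D$. By (A5), each clopen block contains exactly one marked point. Also by (A5), the sets $M_h$ and $M_v$ of marked points of horizontal and of vertical blocks are disjoint.

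For every set $M$, there is a map $n_M:\Pow M\to\Int$ that increases by one whenever a point is added. To obtain it, choose a representative $Z_0$ in each class of sets modulo finite symmetric difference, and put $n_M(Z)=|Z\setminus Z_0|-|Z_0\setminus Z|$ on that class. For $Y\subseteq X$, define
\[
\mathit{pos}(Y)=(n_{M_h}(Y\cap M_h),\,n_{M_v}(Y\cap M_v))\in\Int^2 .
\]
Adding a disjoint clopen block to $Y$ increases $\mathit{pos}(Y)$ by $(1,0)$ if the block is horizontal, and by $(0,1)$ if it is vertical.

We extend $f$ to non-clopen sets by $F(Y)=f^\circ(Y)\cup E_Y$. Here $E_Y$ is a subset of $E$ of size $\theta(\mathit{pos}(Y))$ if $|E|=k$ and $Y\cap E=\emptyset$, and is empty otherwise. By (A3) for $f$, we may use~\eqref{eq:circ}. So $F^\circ=f^\circ$ on all sets, and $F$ satisfies (A1)--(A3).

Every labelled non-clopen set $Y$ is coloured, with label $\theta(\mathit{pos}(Y))$. In particular, all blocks are clopen, so (A4) and (A5) are inherited from $f$. Condition (A6) is inherited for clopen $Y$ and is immediate for non-clopen $Y$. In (A7), $D$ is clopen and disjoint from $Y$, so $Y$ and $Y\cup D$ are either both clopen or both non-clopen. In the first case, (A7) is inherited. In the second, it holds because $\theta$ is a tiling. Thus $F\in\Sel_\CB X$ realises $f$. So all spaces are full, and $\CK+\CB$ is strongly complete by Lemma~\ref{lem:push}.

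\medskip\noindent
\textbf{From strong completeness to a tiling.} Take $a_n=\neg v_1\land\dots\land\neg v_k\land p_0\land\dots\land p_{n-1}\land\neg p_n$. Let $\Phi$ consist of $\beta_1,\dots,\beta_k$ and rank-1 formulas stating that
\begin{itemize}
\item $a_n$ is a horizontal block if $n\equiv1\pmod3$, and a vertical block otherwise;
\item $F^\circ(a_n\cup a_{n'})\subseteq a_{n'}$ whenever $n<n'$.
\end{itemize}
To satisfy a finite part of $\Phi$, let $X=E_0+\{0,\dots,N\}$ with $|E_0|=k$, linearly ordered so as to extend the order on numbers. Interpret $b_1,\dots,b_k$ as the singletons in $E_0$, and $a_n$ as $\{n\}$. Put $F(\emptyset)=E_0$. For $Y\neq\emptyset$, let $F(Y)$ consist of $\max Y$ and, if $Y=\{n\}$, of $m+1$ or $m+2$ points of $E_0$, as prescribed by $\Phi$. Then (A1)--(A3) hold. Since $\ell(\emptyset)=m+3$, the blocks are exactly the sets $\{n\}$, and no set is coloured. Moreover, $F^\circ(Y)=\emptyset$ only for $Y=\emptyset$. So (A4)--(A7) hold as well, and $\Phi$ is consistent.

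By strong completeness, $\Phi$ is satisfied by some $F$ that obeys (A1)--(A7). For infinite $J\subseteq\Nat$, let $U_J=\bigcup_{n\in J}a_n$. For $n\in J$, choose $n'>n$ in $J$. Then (A3) gives
\[
F^\circ(U_J)\cap a_n\subseteq F^\circ(a_n\cup a_{n'})\cap a_n=\emptyset .
\]
Hence $F^\circ(U_J)=\emptyset$. Being a union of blocks, $U_J$ is disjoint from $E$, so it is coloured by (A6). Put
\[
J(i,j)=\{3n\mid n\in\Nat\}\cup\{3n+1\mid n<i\}\cup\{3n+2\mid n<j\}.
\]
By (A7), the map $(i,j)\mapsto\ell(U_{J(i,j)})$ tiles $\Nat^2$. So all finite squares can be tiled, and a tiling exists.
\end{proof}

\section{Conclusion}

We have characterised strong completeness of rank-1 coalgebraic modal logics, both with and without global assumptions, for arbitrary functors and languages. For countable languages, the two notions coincide and amount to the realisation of all types over the Cantor space. For conditional logic over conditional frames, we have obtained the following.
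\begin{itemize}
\item Exactly ten of the sixteen combinations of identity, disjunction, cautious monotony and cut are strongly complete, and System~C is not.
\item Strong completeness is undecidable for finite sets of rank-1 axioms, although all these logics are weakly complete.
\end{itemize}
For frame conditions with nested modalities, our results yield quasi-canonical models but do not determine whether these can be based on frames. It also remains to find the precise complexity of the problem in Thm.~\ref{thm:undec}, for which we have given only a lower bound.

\end{document}
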